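\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\RE}{Re}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Bishop's theorem and a formula for peak functions]
{Bishop's Theorem and a Formula for Peak Functions in a subspace of $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a compact Hausdorff space and $A$ a nontrivial separating
separable subspace of $C(K)$. Choi, Lee and Song deduced from Mazur's
theorem that the peak functions form a dense $G_\delta$-subset of $A$, so
that the peak points are dense in the Shilov boundary. We give a direct
proof, in which a peak function near a given function is written down as an
inner product in $\ell_2$. Differentiability, duality and Baire category
are not used.

We also shorten their deduction, from the Bourgain-Stegall principle, of
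the density of strong peak holomorphic functions on the ball of a space
with the Radon-Nikod\'ym property. It suffices to multiply the given
function by the exponential of a small linear functional.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a Hausdorff space and $Y$ a complex Banach space. We write
$C_b(K,Y)$ for the bounded continuous maps from $K$ to $Y$ with the
supremum norm. We omit $Y$ when $Y=\mathbb{C}$, and omit the subscript when
$K$ is compact. Subspaces are closed and linear unless otherwise stated.
As in \cite{CLS}, a subspace $A$ of $C_b(K)$ is {\it separating} if the
evaluation functionals satisfy $\alpha\delta_t\neq\beta\delta_s$ on $A$
whenever $t\neq s$ and $|\alpha|=|\beta|=1$.

Let $A$ be a subspace of $C_b(K,Y)$. We call $f\in A\setminus\{0\}$ a
{\it peak function} at $s$ if $\|f(t)\|=\|f\|$ holds for $t=s$ and for no
other $t$. If moreover $\|f(\cdot)\|$ is bounded away from $\|f\|$ outside
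each neighborhood of $s$, then $f$ is a {\it strong peak function} and $s$
is a {\it strong peak point}. These points form the set $\rho A$. On a
compact space the two kinds of peak function coincide. A set $F\subset K$
is {\it norming} for $A$ if $\sup_{t\in F}\|f(t)\|=\|f\|$ for all $f\in A$.
The smallest closed norming set, when there is one, is the {\it Shilov
boundary} $\partial A$. A strong peak function cannot be normed by a closed
set which misses its peak point. Hence
\begin{equation}\label{eq:shilov}
\text{if $\rho A$ is norming for $A$, then }\partial A=\overline{\rho A}.
\end{equation}

For a Banach space $X$, the symbols $B_X$ and $S_X$ stand for its closed
unit ball and its unit sphere. A point of $S_X$ is {\it smooth} if exactly
one functional in $B_{X^*}$ takes the value $1$ there, and $X$ is smooth if
all points of $S_X$ are. For complex $X$, the set $ext_{\mathbb{C}}(B_X)$
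consists of those $x\in B_X$ for which $\{x+\lambda z:|\lambda|\le1\}\subset
B_X$ forces $z=0$. The space $A_b(B_X,Y)$ consists of the members of
$C_b(B_X,Y)$ which are holomorphic in the open ball, and $A_u(B_X,Y)$
of the uniformly continuous ones among them. Statements about $A(B_X,Y)$
apply to both.

In Section 2, we prove the generalized Bishop's theorem of Choi, Lee and
Song \cite[Theorem~3.1]{CLS}. Their proof identifies the peak functions
with the points of G\^ateaux differentiability of the norm, and then
invokes Mazur's theorem \cite{M} that such points form a dense $G_\delta$
in a separable Banach space. For subspaces containing the constants,
Mazur's theorem had been used to produce peak points in
\cite[Section~8]{P}; see also Cho \cite{C1,C2}. Later, Lee \cite{L} and Kim
and Lee \cite{KL} obtained dense sets of strong peak functions by a Baire
category argument, under the hypothesis that $\rho A$ is norming. The proof
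below maximizes one continuous function on $K$ and expands one square. It
quotes no theorem on Banach spaces, and it produces the approximating peak
function and its peak point in a single step.

The geometry behind it is classical. A point of a Euclidean set which is
farthest from a given point is exposed, an observation going back to
Straszewicz \cite{St}; see Klee \cite{K} for exposed points in infinite
dimensions. Sums of squares of a dense sequence of functions occur in the
proof of Choquet's theorem \cite[Section~3]{P}, and Lindenstrauss
\cite[Theorem~2]{Li} located extremal points by giving one functional a
large weight in an $\ell_2$-sum. What we add is the combination of these
devices into formula \eqref{eq:h}, which settles the density and the
norming property together.

In Section 3, we treat the other density theorem of that paper
\cite[Theorem~4.4]{CLS}, which concerns $A(B_X,Y)$ when $X$ has the
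Radon-Nikod\'ym property. Here we rely, as \cite{CLS} does, on the
Bourgain-Stegall principle \cite{Bo,S}, which had been applied to
norm-attaining holomorphic functions in \cite{AAGM}. The argument of
\cite{CLS} symmetrizes $\|f(\cdot)\|$ over rotations, adds a polynomial to
obtain a peak up to rotation, and removes the rotation by a second
perturbation. Applying the principle to $\log\|f(\cdot)\|$ replaces these
three steps by one multiplication.

\section{Bishop's theorem}

For a separating function algebra on a compact metrizable space, Bishop
\cite{B} proved that each function attains its maximum modulus at a peak
point. The version for subspaces is the following.

\begin{thm}[{\cite[Theorem~3.1]{CLS}}]\label{thm:Bishop}
Suppose that $K$ is a compact Hausdorff space and that $A\neq\{0\}$ is a
separable separating subspace of $C(K)$. Then the peak functions form a
dense $G_\delta$-subset of $A$, the set $\rho A$ is norming for $A$, and
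$\partial A=\overline{\rho A}$.
\end{thm}

\begin{proof}
Choose $g_1,g_2,\ldots\in A$ with dense linear span and
$\sum_n\|g_n\|^2\le1$. Given $f\in S_A$ and $0<\epsilon<1$, put
\[
u(t)=\big(f(t),\ \epsilon g_1(t),\ \epsilon g_2(t),\ \ldots\big)\in\ell_2
\qquad(t\in K).
\]
The function $\|u(\cdot)\|^2$ is a uniformly convergent sum of continuous
functions, so it has a maximum at some $s\in K$. Define
\begin{equation}\label{eq:h}
h(t)=\langle u(t),u(s)\rangle
=\overline{f(s)}\,f(t)+\epsilon^2\sum_{n=1}^\infty\overline{g_n(s)}\,g_n(t).
\end{equation}
Since $\sum_n|g_n(s)|\,\|g_n\|\le1$, we have $h\in A$ and
$\|h-\overline{f(s)}f\|\le\epsilon^2$. The choice of $s$ gives
\begin{equation}\label{eq:near}
1=\|f\|^2\le\|u(s)\|^2=h(s)\le|f(s)|^2+\epsilon^2.
\end{equation}

Let $t\neq s$, and take $|\alpha|=1$ with $\alpha h(t)=|h(t)|$. As
$\alpha\delta_t\neq\delta_s$ on $A$, these functionals differ at some
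$g_n$. Thus $\alpha u(t)\neq u(s)$, and
\[
0<\|\alpha u(t)-u(s)\|^2=\|u(t)\|^2+\|u(s)\|^2-2|h(t)|
\le2\big(h(s)-|h(t)|\big).
\]
So $h$ is a peak function at $s$. By \eqref{eq:near},
\[
|f(s)|\ge\sqrt{1-\epsilon^2}
\qquad\text{and}\qquad
\Big\|\,h\big/\overline{f(s)}-f\,\Big\|\le\frac{\epsilon^2}{\sqrt{1-\epsilon^2}}.
\]
Let $\epsilon\to0$. The first inequality shows that $\rho A$ is norming,
whence $\partial A=\overline{\rho A}$ by \eqref{eq:shilov}. The second
shows that the peak functions are dense, because nonzero multiples of peak
functions are peak functions.

For the $G_\delta$ assertion, note that the compact sets
\[
D_k=\Big\{(t,t')\in K\times K:\ \sum_n|g_n(t)-g_n(t')|^2\ge\frac1k\Big\},
\qquad k\ge1,
\]
have as their union the set of all pairs of distinct points. Hence
$f\in A$ is a peak function if and only if
\[
\max_{(t,t')\in D_k}\big(|f(t)|+|f(t')|\big)<2\|f\|\qquad\text{for all }k,
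\]
where an empty maximum is $0$. Both sides are continuous seminorms in $f$,
so each of these countably many conditions defines an open subset of $A$.
\end{proof}

\begin{remark}
Formula \eqref{eq:h} also applies to stronger norms. Let $K$ be compact and
metrizable, and let $A\neq\{0\}$ be a separating linear subspace of $C(K)$,
not necessarily closed, which is complete in a norm
$\|\cdot\|_A\ge\|\cdot\|$. Choose $g_n\in A$ whose span is uniformly dense
in $A$, scaled so that $\sum_n\|g_n\|_A^2\le1$. Then $h\in A$ and
$\|h-\overline{f(s)}f\|_A\le\epsilon^2$, and the rest of the computation is
unchanged. Thus the peak functions are $\|\cdot\|_A$-dense and the peak
points are norming. For Banach function algebras the last statement is a
theorem of Dales \cite{D}; another proof is due to Honary \cite{H}.
\end{remark}

\section{Density of strong peak functions in $A(B_X,Y)$}

A real function $\psi$ on $B_X$ {\it strongly exposes} $B_X$ at $x_0$ if it
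has its maximum at $x_0$ and $\psi(x_n)\to\psi(x_0)$ implies $x_n\to x_0$.
Thus a nonzero $h\in A(B_X,Y)$ is a strong peak function exactly when
$\|h(\cdot)\|$ strongly exposes $B_X$. The Radon-Nikod\'ym property enters
only through the following form of the Bourgain-Stegall principle \cite{S}.

\smallskip
{\it If $X$ has the Radon-Nikod\'ym property, $\varphi:B_X\to\mathbb{R}$ is
bounded and continuous, and $\epsilon>0$, then $\varphi+\RE x^*$ strongly
exposes $B_X$ for some $x^*\in X^*$ with $\|x^*\|<\epsilon$.}

\begin{thm}[{\cite[Theorem~4.4]{CLS}}]\label{thm:RNP}
Let $X$ and $Y\neq\{0\}$ be complex Banach spaces, where $X$ has the
Radon-Nikod\'ym property, and write $A=A(B_X,Y)$.
\begin{itemize}
\item[(i)] The strong peak functions are dense in $A$. If $Y$ is smooth,
the smooth points of $B_A$ are dense in $S_A$.
\item[(ii)] The sets $\rho A(B_X)$ and $ext_{\mathbb{C}}(B_X)$ are norming
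for $A$, and $\partial A=\overline{\rho A(B_X)}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $f\in S_A$ and $0<\epsilon<1/2$. Apply the principle to
\[
\varphi(x)=\log\max\{\|f(x)\|,\,e^{-1}\}.
\]
We obtain $x^*$ with $\|x^*\|<\epsilon$ such that $\psi=\varphi+\RE x^*$
strongly exposes $B_X$ at some $x_0$. Since $\sup\varphi=0$, we have
$\psi(x_0)\ge-\epsilon$ and $\varphi(x_0)\ge-2\epsilon>-1$. Therefore
\begin{equation}\label{eq:x0}
\|f(x_0)\|=e^{\varphi(x_0)}\ge e^{-2\epsilon}.
\end{equation}
Put
\[
h(x)=e^{x^*(x)}f(x).
\]
The factor $e^{x^*}$ is holomorphic, and it is bounded and Lipschitz on
$B_X$. So $h\in A$, and $\|h-f\|\le e^\epsilon-1$. Moreover
$\|h(x)\|\le e^{\psi(x)}$ on $B_X$, with equality at $x_0$ by
\eqref{eq:x0}. As $e^\psi$ strongly exposes $B_X$ at $x_0$, so does
$\|h(\cdot)\|$. Thus $h$ is a strong peak function at $x_0$, and the
density follows by letting $\epsilon\to0$ and scaling.

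Now let $Y$ be smooth. We check that a strong peak function $h\in S_A$ is
a smooth point; this is \cite[Corollary~2.6(ii)]{CLS}. Let $x_0$ be its
peak point, let $y_0^*$ be the norming functional of $h(x_0)$, and let
$\Lambda\in B_{A^*}$ satisfy $\Lambda(h)=1$. Given $g\in A$, choose
$x_n\in B_X$ and $y_n^*\in S_{Y^*}$ with
\[
\RE y_n^*\big(h(x_n)+n^{-1}g(x_n)\big)\ge\|h+n^{-1}g\|-n^{-2}
\ge1+n^{-1}\RE\Lambda(g)-n^{-2}.
\]
It follows that $\RE y_n^*h(x_n)\to1$ and
$\RE y_n^*g(x_n)\ge\RE\Lambda(g)-1/n$. The first relation gives
$x_n\to x_0$, and then $\RE y_n^*h(x_0)\to1$. So $y_0^*$ is the only
weak-$*$ cluster point of $\{y_n^*\}$, and $y_n^*\to y_0^*$ weak-$*$. The
second relation now gives $\RE y_0^*g(x_0)\ge\RE\Lambda(g)$ for all
$g\in A$. By linearity $\Lambda(g)=y_0^*g(x_0)$, so $\Lambda$ is unique.

(ii) By \eqref{eq:x0}, the set $\rho A$ is norming, so
$\partial A=\overline{\rho A}$ by \eqref{eq:shilov}. Also
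$\rho A=\rho A(B_X)$. Indeed, a strong peak function $h\in A$ at $x_0$
gives the scalar one $y^*\circ h$, where $y^*\in S_{Y^*}$ norms $h(x_0)$,
and a scalar one $p$ gives $p(\cdot)y\in A$ for any $y\neq0$.

It remains to verify the known inclusion
$\rho A(B_X)\subset ext_{\mathbb{C}}(B_X)$. Let $p\in A(B_X)$ peak at
$x_0$, and suppose that $x_0+\lambda z\in B_X$ for $|\lambda|\le1$. The
function $\lambda\mapsto p(x_0+\lambda z)$ is holomorphic in the unit disc,
being the uniform limit of $p(r(x_0+\lambda z))$ as $r\uparrow1$. Its
modulus is largest at $\lambda=0$, so it is constant. Since $p$ peaks only
at $x_0$, we get $z=0$.
\end{proof}

\end{document}
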